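# A numerical criterion for absolutely Koszul algebras of regularity two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Koszul algebras with $\mathfrak m^3=0$ that are generalized Golod. They are the ones for which every quotient by linear forms, other than the ground field, is smaller in degree two than in degree one. These algebras are absolutely Koszul, with a sharp bound on the non-linear part of resolutions. We deduce that Cohen–Macaulay universally Koszul algebras of characteristic zero are absolutely Koszul. We also characterize the Backelin–Roos property of Cohen–Macaulay Koszul algebras, and prove that it passes to Cohen–Macaulay retracts.

## 1. Introduction

Throughout, $k$ is a field and $R$ is a standard graded $k$-algebra with homogeneous maximal ideal $\mathfrak m$. One calls $R$ *good* if the Poincaré series of its finitely generated graded modules are rational with a common denominator. Roos [Ro] showed that a Koszul algebra can fail to be good, even when $\mathfrak m^3=0$.

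Three stronger properties will concern us. The algebra $R$ is *absolutely Koszul* if all these modules have finite linearity defect. It has the *Backelin–Roos property* if a complete intersection maps onto it by a Golod homomorphism. It is *generalized Golod* if its homotopy Lie algebra $\pi=\pi^*(R)$ has $\pi^{\ge s}$ free for some $s$. For Koszul algebras, [HI], [Av1] and [Av2] give

$$\begin{array}{ccc}\text{Backelin–Roos}&\Longrightarrow&\text{absolutely Koszul}\\ \Downarrow&&\Downarrow\\ \text{generalized Golod}&\Longrightarrow&\text{good.}\end{array}$$

Conca, Iyengar, Nguyen and Römer [CINR] found an obstruction to the Backelin–Roos property in the Hilbert series. When $R_3=0$ it reads $\dim R_2<\dim R_1$. This inequality alone does not make a Koszul algebra good [AIS, §1]. In the other direction, Avramov, Iyengar and Şega [AIS] proved that $R$ is absolutely Koszul if it has a *Conca generator*, that is, a linear form $x$ with $x^2=0$ and $xR_1=R_2$. See [AS] for algebras with $\dim R_2\le3$, and [Ng] for examples that are not absolutely Koszul.

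Our main result says that the inequality becomes an exact criterion once it is imposed on all quotients by linear forms:

$$\dim_k(R/J)_2<\dim_k(R/J)_1\quad\text{for every ideal }J\ne\mathfrak m\text{ generated by linear forms.}\tag{H}$$

Suppose $R_3=0$, and call a finitely generated graded module $M$ *short* if it is generated in degree $0$ and $M_2=0$. Its first syzygy splits as $M'(-1)\oplus k(-2)^{s(M)}$ with $M'$ short. Set
$$\sigma(M)=s(M)+s(M')+s(M'')+\cdots .$$
This counts the non-linear relations that appear along the linear strand of $M$.

**Theorem 1.1.** *Let $k$ be algebraically closed and assume $R_3=0$. The following are equivalent.*

1. *$R$ satisfies* (H).
2. *$R$ is Koszul and generalized Golod.*
3. *$\sigma(M)<\dim_kM_1$ for every short module $M$ with $M_1\neq0$.*

*When they hold, $R$ is absolutely Koszul.*

The bound in (3) is attained by $R/\mathfrak m^2$ when $\dim R_2=\dim R_1-1$. The theorem extends to Cohen–Macaulay algebras of regularity at most two; see Corollary 3.6.

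Under (H) there may be no Conca generator. In Section 2 we replace it by a sequence of square matrices of linear forms. In Section 3 we pass from these matrices to the homotopy Lie algebra and prove Theorem 1.1.

Section 4 shows that a Cohen–Macaulay Koszul algebra over an infinite field has the Backelin–Roos property if and only if $\pi^{\ge3}$ is free. For such algebras this settles the question on retracts [CINR, Question 3.11], together with the other open entries for that property in [CINR, Remark 3.10]. Section 5 answers [CDR, Question 4.13(3)] for Cohen–Macaulay algebras of characteristic zero: universally Koszul implies absolutely Koszul. Section 6 treats points and graphs.

We do not prove that every absolutely Koszul algebra with $R_3=0$ satisfies (H). Our converses start from (2) or from the bound (3). We also do not remove the Cohen–Macaulay hypothesis in Section 5.

Several ideas are borrowed. The block triangular deformations and the use of division algebras in Section 2 come from the theory of noncommutative rank [FR], [IQS]. Measuring ranks through the Poincaré–Birkhoff–Witt filtration goes back to Cohn [Cn]. The rank count giving (3) is modelled on the coherence argument of Jaikin-Zapirain and Linton [JL]. Proposition 3.4 is an analogue of the theorems of [FK] and [FS], where the vanishing of an $L^2$-Betti number produces a free normal subgroup.

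## 2. Conca generators with matrix coefficients

In Sections 2 and 3 the field $k$ is algebraically closed and, unless stated otherwise, $R_3=0$. Set $U=R_1^*$, $W=R_2^*$, $n=\dim U$ and $r=\dim W$.

The elements of $W$ are symmetric bilinear forms on $R_1$, so $W\subseteq U\otimes U$. Write $\iota_xw=w(x,-)\in U$. The *support* of a subspace $V\subseteq W$ is the span of the $\iota_xw$ with $x\in R_1$ and $w\in V$. By symmetry,
$$(\operatorname{supp}V)^\perp=\{x\in R_1:\iota_xV=0\}.$$
If $J$ is generated by linear forms, then $(R/J)_2^*$ consists of the $w$ supported in $J_1^\perp$. Hence (H) says that
$$\dim\operatorname{supp}V>\dim V\qquad\text{for all }0\ne V\subseteq W.$$

We use two known facts.

**Remark 2.1** ([FR], [IQS]). Let $\mathcal L\subseteq\operatorname{Hom}(V_1,V_2)$ be a subspace with $\dim\mathcal LV'\ge\dim V'$ for all subspaces $V'\subseteq V_1$. Then $\mathcal L\otimes\operatorname{End}(k^d)$ contains an injective map for some $d$, and hence for all multiples of that $d$.

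**Remark 2.2** (Hopf's lemma). If a bilinear map $V_1\times V_2\to V_3$ of non-zero spaces has no zero divisors, then its image spans a space of dimension at least $\dim V_1+\dim V_2-1$.

Let $E$ be a vector space of dimension $d$. An element $z=\sum x_i\otimes\xi_i$ of $R_1\otimes E$ defines
$$\iota_z\colon W\to U\otimes E,\qquad w\mapsto\textstyle\sum\iota_{x_i}w\otimes\xi_i .$$
A matrix of linear forms $X\in R_1\otimes\operatorname{End}E$ defines
$$\iota_X\colon W\otimes E\to U\otimes E,\qquad w\otimes\xi\mapsto\iota_{X\xi}w .$$
Call $X$ *regular* if $\iota_X$ is injective. For $d=1$ this means $XR_1=R_2$. Put
$$\mathcal Z_d=\{(X,X'):X\text{ is regular and }X'X=0\}.$$
The equation $X'X=0$ says that $X'$, viewed as a map $U\otimes E\to E$, kills the image of $\iota_X$. So $\mathcal Z_d$ is a vector bundle of rank $(n-r)d^2$ over the open set of regular matrices. If non-empty, it is irreducible of dimension $(2n-r)d^2$.

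For $p=(X,X')\in\mathcal Z_d$ and $V\subseteq W$, multiplication by $X'$ induces a map $R_1\otimes E\to V^*\otimes E$. Let $K_V(p)$ be its kernel, and let $\Omega_V(p)\subseteq V\otimes E^*$ be the annihilator of its image. Then
$$\Omega_V(p)=\Omega_W(p)\cap(V\otimes E^*),\qquad \dim K_V(p)=(n-\dim V)d+\dim\Omega_V(p).$$
The columns of $X$ lie in $K_V(p)$. Set
$$\kappa_d(V)=\tfrac1d\min_{p\in\mathcal Z_d}\dim\Omega_V(p).$$
The minimum is attained on a dense open subset.

**Lemma 2.3.** *If $\mathcal Z_d\neq\emptyset$, then $\kappa_d(V)$ is an integer.*

*Proof.* Choose a central division algebra $D$ of degree $d$ over some field $l\supseteq k$. Identify $D\otimes_l\bar l$ with $\operatorname{End}(E)\otimes\bar l$.

The matrices $X\in R_1\otimes D$ are Zariski dense. For such an $X$, the equation $X'X=0$ is linear and defined over $l$. Hence the pairs with both members in $R_1\otimes D$ are dense in $\mathcal Z_d\times\bar l$.

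For such a pair, multiplication $R_1\otimes D\to V^*\otimes D$ by $X'$ is right $D$-linear, so its rank over $l$ is divisible by $d^2$. That rank is $d$ times the rank of the map defining $\Omega_V$. Thus the generic dimension of $\Omega_V$ is divisible by $d$. ∎

**Proposition 2.4.** *Assume* (H). *There is an integer $d$ such that, for every $\ell$, there are regular $d\times d$ matrices of linear forms $X_1,\dots,X_\ell$ with $X_{j+1}X_j=0$ for all $j<\ell$.*

*Proof.* We may assume $W\ne0$. For any $0\neq u\in U$, condition (H) allows us to apply Remark 2.1 to the maps $\iota_x\colon W\to U/ku$. In particular, $\mathcal Z_d\ne\emptyset$ for some $d$.

Taking direct sums gives $\kappa_{d'}\le\kappa_d$ when $d$ divides $d'$. The conditions $\kappa_d(V)\ge j$ are closed on the Grassmannians of $W$. By noetherianity we can therefore choose $d$ so that $\kappa_{d'}=\kappa_d$ for every multiple $d'$ of $d$. Write $\kappa=\kappa_d$.

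We claim that $\kappa(W)=0$. Suppose not, and choose $V\subseteq W$ of least dimension $v$ with $\kappa(V)>0$. By Lemma 2.3, $\kappa(V)\ge1$. Put $\rho=\dim\operatorname{supp}V$ and fix $0\neq u\in\operatorname{supp}V$.

Choose a space $F$ whose dimension $f$ is a multiple of $d$, and a point $q=(Y,Y')\in\mathcal Z_f$, such that $\dim\Omega_V(q)=\kappa(V)f$ and
$$\iota_Y\colon W\otimes F\to(U/ku)\otimes F\quad\text{is injective.}\tag{2.1}$$
Let $\mathcal O\subseteq\mathcal Z_d$ be the dense open set on which $\dim\Omega_V(p)=\kappa(V)d$.

*Step 1.* For $p=(X,X')\in\mathcal O$, $\omega\in\Omega_V(p)$ and $z\in K_V(q)$, one has
$$(\iota_z\otimes1)\omega\in(\iota_Y\otimes1)(\Omega_W(p)\otimes F)\quad\text{in }U\otimes F\otimes E^*.\tag{2.2}$$

A linear functional on this space is a matrix $S'\in R_1\otimes\operatorname{Hom}(F,E)$. Its value on $(\iota_z\otimes1)\omega$ is $\langle\omega,S'z\rangle$.

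Suppose $S'$ vanishes on the right-hand side of (2.2). Then $\Omega_W(p)$ annihilates every column of $S'Y$. So $X'S+S'Y=0$ for some matrix of linear forms $S$, and
$$\tilde p=\left(\begin{pmatrix}X&S\\0&Y\end{pmatrix},\begin{pmatrix}X'&S'\\0&Y'\end{pmatrix}\right)\in\mathcal Z_{d+f}.$$
By the choice of $d$,
$$\dim\Omega_V(\tilde p)\ge\kappa(V)(d+f)=\dim\Omega_V(p)+\dim\Omega_V(q).$$
Hence the connecting map of the snake lemma, $K_V(q)\to\Omega_V(p)^*$, $z\mapsto S'z$, is zero. Thus $\langle\omega,S'z\rangle=0$, which proves (2.2).

*Step 2.* Put
$$\mathcal M=\{b\in\operatorname{Hom}(V,W):(b\otimes1)\Omega_V(p)\subseteq\Omega_W(p)\text{ for all }p\in\mathcal O\}.$$
By minimality of $v$, no proper subspace $V_0\subset V$ satisfies $\Omega_V(p)\subseteq V_0\otimes E^*$ for all $p$ in a dense open set. This has two consequences.

First, every non-zero $b\in\mathcal M$ is injective. Otherwise $\kappa(bV)=0$, so $b\otimes1$ kills $\Omega_V(p)$ for general $p$, and $V_0=\ker b$ would be such a subspace.

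Second, $V$ is spanned by the components of the elements of the spaces $\Omega_V(p)$ with $p\in\mathcal O$. So (2.2) gives $\iota_z(V)\subseteq\iota_Y(W\otimes F)$ for $z\in K_V(q)$. Since $\iota_Y$ is injective, there is a unique map $B_z\colon V\to W\otimes F$ with $\iota_z|_V=\iota_YB_z$. By (2.2) again, $B_z\in\mathcal M\otimes F$.

*Step 3.* Let $\mathcal N\subseteq\mathcal M\otimes F$ be the space of all $B_z$. The kernel of $z\mapsto B_z$ is $(\operatorname{supp}V)^\perp\otimes F$. Therefore
$$\dim\mathcal N=(\rho-v+\kappa(V))f\ge(\rho-v+1)f.$$
Taking $z=Y\xi$ shows that $\mathcal N$ contains $j\otimes\xi$ for all $\xi\in F$, where $j\colon V\to W$ is the inclusion.

Let $\mathcal NV\subseteq W\otimes F$ be the span of the images of the $B_z$. A complete flag in $F$ filters $\mathcal N$ with $f$ successive quotients $\mathcal N_i\subseteq\mathcal M$. Each of them contains $j$, so is non-zero. The corresponding quotients of $\mathcal NV$ contain $\mathcal N_iV$. By Step 2 and Hopf's lemma,
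$$\dim\mathcal NV\ge\sum_{i=1}^f(\dim\mathcal N_i+v-1)\ge\rho f.$$
On the other hand, $\iota_Y$ maps $\mathcal NV$ into $(\operatorname{supp}V)\otimes F$. So (2.1) gives $\dim\mathcal NV\le(\rho-1)f$. This contradiction proves the claim.

For general $p\in\mathcal Z_d$ we now have $\dim K_W(p)=(n-r)d$. The fibre of the projection $(X,X')\mapsto X'$ through $p$ thus has dimension $(n-r)d^2$, and the projection is dominant. The other projection is open. By induction on $\ell$, the matrices $X_1$ that start a sequence of length $\ell$ contain a dense open set. ∎

## 3. Absolutely Koszul algebras and the homotopy Lie algebra

We refer to [Av3, §10] for homotopy Lie algebras. One has $\operatorname{Ext}_R(k,k)=\mathcal U(\pi)$, and the Poincaré–Birkhoff–Witt (PBW) theorem holds in every characteristic. In particular, $\mathcal U(\pi)$ is a free module over the enveloping algebra of any subalgebra. A subalgebra $\mathfrak h$ is *free* when $\operatorname{Tor}_2^{\mathcal U(\mathfrak h)}(k,k)=0$. Subalgebras of free ones are free.

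Let $A=T(U)/(W)$. As $W$ consists of symmetric tensors, $A$ is isomorphic to its opposite. For a right $A$-module $P$ define
$$\alpha_P\colon P\otimes W\to P\otimes U,\qquad p\otimes\textstyle\sum u_i\otimes u_i'\mapsto\sum pu_i\otimes u_i'.$$

Assume (H). Proposition 2.4 provides graded right $A$-modules $P=P_0\oplus\dots\oplus P_\ell$, for arbitrary $\ell$, with
$$\dim P_j=d\quad\text{for all }j,\qquad\alpha_P\text{ injective on }P_j\otimes W\quad\text{for }j<\ell.\tag{3.1}$$
Here $U$ acts from $P_j$ to $P_{j+1}$ through $X_{j+1}$. The formula
$$(a\otimes p)u=a\otimes pu+(-1)^{|p|}au\otimes p\qquad(u\in U)$$
makes $A\otimes P$ a right $A$-module, again because $W$ is symmetric. This action commutes with left multiplication by $A$.

**Lemma 3.1.** *Under* (H), *the algebra $R$ is Koszul and $A\cong\mathcal U(\pi)$ has global dimension at most two.*

*Proof.* Suppose $0\ne c\in A_i\otimes W$ and $\alpha_A(c)=0$. Choose $P$ with $\ell>i$, and $0\neq p\in P_0$. Then $(1\otimes p)c$ is a non-zero element of $\ker\alpha_{A\otimes P}$. Its component of highest $P$-degree is killed by $1\otimes\alpha_P$, contradicting (3.1).

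Thus $0\to A\otimes W\to A\otimes U\to A$ is a linear resolution of $k$. So $A$ is Koszul, and its quadratic dual vanishes in degree three. That dual is therefore $R$. ∎

Filter $A$ by giving weight $1$ to the odd elements of $\pi$ and weight $2$ to the even ones. By the PBW theorem, $C=\operatorname{gr}A$ is the enveloping algebra of a Lie algebra with the same underlying space as $\pi$. In it, brackets and squares of odd elements are unchanged and even elements are central. Let $C_j\subseteq C$ be the enveloping algebra of $O_j\oplus E_j$, where
$$O_j=\bigoplus_{i\le j,\ i\text{ odd}}\pi^i,\qquad E_j=\bigoplus_{i\le2j,\ i\text{ even}}\pi^i .$$

**Lemma 3.2.** *Under* (H), *each $C_j$ is a noetherian domain. Hence $C=\bigcup C_j$ is an Ore domain.*

This is a case of the theorem of Aubry and Lemaire [AL] when $\operatorname{char}k\neq2$. The following proof works in all characteristics.

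*Proof.* No non-zero $y\in O_j$ has $y^2=0$. Otherwise its top homogeneous component would generate an exterior algebra over which $A$ is free, contradicting Lemma 3.1. So the coordinates of the squaring map $O_j\to E_j$ are quadrics with no non-trivial common zero. Some $c=\dim O_j$ linear combinations of them form a regular sequence.

Regrade $C_j$ with $O_j$ in degree one and $E_j$ in degree two. It is free of rank $2^c$ over the central polynomial ring $\operatorname{Sym}E_j$. Its quotient by a suitable part of a basis of $E_j$ is the Koszul dual of an artinian complete intersection of $c$ quadrics. So $C_j$ has finite global dimension.

Consequently every finitely generated graded $C_j$-module has rank divisible by $2^c$ over $\operatorname{Sym}E_j$. If $x\ne0$ is homogeneous, then $C_jx$ has rank $2^c$. The left annihilator of $x$ thus has rank zero, and so is zero. ∎

Let $N$ be a submodule of a finitely generated free left $A$-module. Assigning integer weights to a basis filters the free module, and hence $N$. Let $\operatorname{rk}N\in\mathbb N$ be the rank of $\operatorname{gr}N$ over the Ore domain $C$.

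**Lemma 3.3.** *The integer $\operatorname{rk}N$ does not depend on the weights.*

*Proof.* It is enough to change one weight by one. The two filtrations of $N$ then satisfy $G_i\subseteq G'_i\subseteq G_{i+1}$. Up to shift, both associated graded modules are extensions of the two $C$-modules $\bigoplus G'_i/G_i$ and $\bigoplus G_{i+1}/G'_i$, taken in opposite orders. ∎

**Proposition 3.4.** *Under* (H), *the Lie algebra $\pi^{\ge s}$ is free for some $s$.*

*Proof.* Let $N\subseteq A\otimes U$ be the image of $\alpha_A$. Take $P$ as in (3.1) with $\ell=r$, and let $N_P\subseteq A\otimes P\otimes U$ be the image of $\alpha_{A\otimes P}$. We compute $\operatorname{rk}N_P$ using two systems of weights.

First give weight zero to $P\otimes U$. Consider the map of right $A$-modules
$$\theta\colon P\otimes A\to A\otimes P,\qquad p\otimes a\mapsto(1\otimes p)a,$$
where $A$ acts on the source through the second factor only. The elements of $\pi$ are primitive. So $\theta(p\otimes a)=(-1)^{|a||p|}a\otimes p$, up to terms of lower weight, and $\theta$ is an isomorphism of filtered spaces. It carries $P\otimes N$ onto $N_P$. Hence $\operatorname{gr}N_P\cong(\operatorname{gr}N)\otimes P$, and
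$$\operatorname{rk}N_P=(r+1)d\cdot\operatorname{rk}N.$$

Next give weight $2j$ to $P_j\otimes U$. For $c\in P_j\otimes W$, the element $\alpha_{A\otimes P}(1\otimes c)$ is the sum of $1\otimes\alpha_P(c)$, of weight $2j+2$, and a term of weight $2j+1$. So $\operatorname{gr}N_P$ contains $C\otimes\operatorname{im}\alpha_P$. By (3.1), $\operatorname{rk}N_P\ge r^2d$.

Lemma 3.3 now gives $\operatorname{rk}N\ge r^2/(r+1)>r-1$. Choose $c_1,\dots,c_r\in N$ whose initial forms are independent over $C$. These initial forms lie in $C_j\otimes U$ for some $j\geq1$.

Put $s=2j+1$ and $B=\mathcal U(\pi/\pi^{\ge s})$, filtered in the same way as $A$. By the PBW theorem, $\operatorname{gr}B$ is a free right $C_j$-module. Hence the initial forms remain independent over $\operatorname{gr}B$, and the images of the $c_i$ in $B\otimes U$ are independent over $B$.

Let $B_{\mathrm{ev}}$ be the enveloping algebra of the even part of $\pi/\pi^{\ge s}$. It is a noetherian domain, over which $B$ is free of finite rank. The image of $\alpha_B$ contains a free $B$-module of rank $r$. So $\ker\alpha_B$ has rank zero over $B_{\mathrm{ev}}$, and therefore vanishes. Finally,
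$$\operatorname{Tor}_2^{\mathcal U(\pi^{\ge s})}(k,k)\cong\operatorname{Tor}_2^A(B,k)=\ker\alpha_B=0.\qquad∎$$

For a short module $M$, let $Y$ be the left $A$-module with generators $M_0^*$ and relations $M_1^*\subseteq U\otimes M_0^*$. The next lemma is a form of [AIS, Theorem 2.4].

**Lemma 3.5.** *If $R$ is Koszul, then $\sigma(M)=\dim\operatorname{Tor}_2^A(k,Y)$.*

*Proof.* The space $\operatorname{Tor}^A(k,Y)$ is the homology of $W\otimes Y\to U\otimes Y\to Y$. Its parts $\operatorname{Tor}_0$ and $\operatorname{Tor}_1$ lie in degrees $0$ and $1$. Dualizing, we get for each $i\geq 0$ an exact sequence
$$0\to Y_{i+2}^*\to R_1\otimes Y_{i+1}^*\to R_2\otimes Y_i^*\to\operatorname{Tor}^A_2(k,Y)_{i+2}^*\to0.$$
Let $M^{(i)}$ be the short module with components $Y_i^*$ and $(R_1\otimes Y_i^*)/Y_{i+1}^*$. Then $M^{(0)}=M$. The sequence shows that $(M^{(i)})'=M^{(i+1)}$ and $s(M^{(i)})=\dim\operatorname{Tor}^A_2(k,Y)_{i+2}$. ∎

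*Proof of Theorem 1.1.* The implication (1)⇒(2) is Lemma 3.1 together with Proposition 3.4.

(2)⇒(3). Choose $s\ge2$ with $\pi^{\ge s}$ free, and define $B$ and $B_{\mathrm{ev}}$ as above. Then $B$ has projective dimension at most one over $A$.

Let $0\to F_2\to F_1\to F_0$ be the minimal resolution of $Y$. Here $F_1$ has rank $\dim M_1$, and $F_2$ has rank $\sigma(M)$, possibly infinite. In the complex
$$B\otimes_AF_2\to B\otimes_AF_1\to B\otimes_AF_0$$
the first map is injective, because $\operatorname{Tor}^A_2(B,Y)=0$. The second is non-zero, because $B_1=U$. Counting ranks over $B_{\mathrm{ev}}$ gives $\sigma(M)<\dim M_1$.

(3)⇒(1). For $M=R/(J+\mathfrak m^2)$ one has $s(M)=\dim(R/J)_2$ and $M_1=(R/J)_1$.

Now assume the three conditions. The first syzygy of any finitely generated graded module is killed by $\mathfrak m^2$, so it is a direct sum of shifts of short modules. If $M$ is short, then $\sigma(M)$ is finite, so $M^{(i)}$ has a linear resolution for $i\gg0$. The $i$th syzygy of $M$ is a direct sum of shifts of $M^{(i)}$ and of syzygies of $k$. It therefore has linearity defect zero. ∎

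**Corollary 3.6.** *Let $R$ be Cohen–Macaulay of regularity at most two, and let $\bar R$ be an artinian reduction by linear forms. Then $R$ is Koszul and generalized Golod if and only if $\bar R$ satisfies* (H). *In that case $R$ is absolutely Koszul.*

*Proof.* Passing to $\bar R$ changes neither the Koszul property nor $\pi^{\ge2}$. Absolute Koszulness ascends from $\bar R$ by [CINR, Theorem 2.4]. ∎

**Example 3.7.** Let $V=k^3$ and $S=k\oplus V$ with $V^2=0$. Let $M=V\oplus\Lambda^2V$, in degrees $1$ and $2$, with $S$ acting by exterior multiplication. Let $R$ be the trivial extension $S\ltimes M^t$.

Contracting a subspace of $\Lambda^2V^*$ with $V$ does not lower its dimension. By filtering, the same holds in $(\Lambda^2V^*)^t$. The support of a non-zero subspace of $W$ also has a non-zero summand in $S_1^*$. So (H) holds, and $R$ is absolutely Koszul.

However, $\dim xR_1\le2t+3$ for every linear form $x$, while $\dim R_2=3t$. For $t\ge4$ there is thus no Conca generator.

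## 4. The Backelin–Roos property

We drop the assumption $R_3=0$. Write $R=S/I$, where $S$ is a polynomial ring and $I\subseteq S_{\ge2}$. Regularity is computed over $S$.

We use the following criterion [Av1]. A surjection $Q\to R$ with kernel in $Q_{\ge2}$ is Golod if and only if $\pi^*(R)\to\pi^*(Q)$ is surjective with free kernel.

**Theorem 4.1.** *Let $k$ be infinite, and let $R$ be Koszul of codimension $c$ with $\operatorname{reg}R\le c+1$. The following are equivalent.*

1. *$R$ has the Backelin–Roos property.*
2. *$\pi^{\ge3}(R)$ is free.*
3. *The map $S/(V)\to R$ is Golod for a general $c$-dimensional subspace $V\subseteq I_2$.*

The bound on the regularity holds when $R$ is Cohen–Macaulay. Indeed, an artinian reduction is then a quotient of an artinian complete intersection of $c$ quadrics.

*Proof.* A general $V$ is spanned by a regular sequence, so (3) implies (1). A complete intersection has $\pi^{\ge3}=0$, so (1) implies (2), for any $R$.

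Assume (2). Put $A=\mathcal U(\pi)$ and $B=\mathcal U(\pi/\pi^{\ge3})$. Since $\pi^2=I_2^*$, the algebra $B$ is finite and free over the central subalgebra $Z=k[I_2]$ of polynomial functions on $I_2$.

Tensor $B$ with the Koszul resolution of $k$ over $A$. This gives a complex $G$ of finite graded free $Z$-modules, with $G_i=B\otimes R_i^*$. By (2), $H_i(G)=0$ for $i\ge2$.

The complex $G\otimes_Zk$ is dual to the Koszul complex of $R$. Its $i$th homology is dual to $\bigoplus_j\operatorname{Tor}^S_j(R,k)_{i+j}$. Hence $G$ is homotopy equivalent to a graded free complex $0\to F_t\to\dots\to F_0$ with $t=\operatorname{reg}R$.

Apply the Buchsbaum–Eisenbud criterion [BH, §1.4] to the acyclic complex $0\to F_t\to\dots\to F_1$. For $2\le i\le t$, the minors of the expected size of $F_i\to F_{i-1}$ generate a homogeneous ideal of grade at least $i-1$. Since $i-1\le c$, these bounds survive restriction to a general subspace $V\subseteq I_2$ of dimension $c$. So $H_2(G\otimes_Zk[V])=0$.

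Let $Q=S/(V)$. The map $\pi^*(R)\to\pi^*(Q)=\pi^1\oplus V^*$ is surjective, and $\mathcal U(\pi^*(Q))=B\otimes_Zk[V]$. We have shown that $\operatorname{Tor}^A_2(\mathcal U(\pi^*(Q)),k)=0$. Thus the kernel of this map is free, and (3) holds. ∎

**Corollary 4.2.** *Let $k$ be infinite and $R$ Koszul.*

1. *If $R$ has the Backelin–Roos property, then so does every Cohen–Macaulay algebra retract of $R$.*
2. *Suppose $R$ is Cohen–Macaulay and $f$ is a non-zerodivisor of degree one or two. Then $R$ has the Backelin–Roos property if and only if $R/fR$ does.*

*Proof.* A retract is Koszul [CINR, Proposition 2.3], and its homotopy Lie algebra embeds in that of $R$. In (2), the algebra $R/fR$ is Koszul and Cohen–Macaulay, and $\pi^{\ge3}(R/fR)\cong\pi^{\ge3}(R)$. Apply Theorem 4.1. ∎

## 5. Universally Koszul algebras

An algebra is *universally Koszul* if all its ideals generated by linear forms have linear resolutions. Equivalently, $J:x$ is generated by linear forms whenever $J$ is and $x\in R_1\setminus J$. The property passes to quotients by linear forms; see [CDR, §4].

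**Lemma 5.1.** *If $k$ is perfect, $R_3=0$ and $R$ satisfies* (H), *then $R\otimes_k\bar k$ satisfies* (H).

*Proof.* The function $\varphi(V)=\dim\operatorname{supp}V-\dim V$ on subspaces of $W\otimes\bar k$ satisfies
$$\varphi(V+V')+\varphi(V\cap V')\le\varphi(V)+\varphi(V').$$
Suppose $V\ne0$ is minimal with $\varphi(V)\le0$. Then $\varphi\ge0$ on the proper subspaces of each Galois conjugate of $V$. Adding the conjugates one at a time shows that their sum has $\varphi\le0$. This sum is defined over $k$, contradicting (H). ∎

**Theorem 5.2.** *A Cohen–Macaulay universally Koszul algebra over a field of characteristic zero has regularity at most two. It is generalized Golod and absolutely Koszul.*

*Proof.* First let $R\ne k$ be artinian and universally Koszul, with top degree $s$. Choose $x\in R_1$ such that $x^s\ne0$ and every map $x^i\colon R_1\to R_{i+1}$ has its generic rank. The ideals $N^i=(0:x^i)$, for $0\le i\le s$, are generated by linear forms, and $N^s=\mathfrak m$.

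Let $1\le i\le s$, $y\in N^i_1$ and $z\in R_1$. As the rank is locally constant at $x$, there is $y'\in R_1$ with
$$(x+\varepsilon z)^i(y+\varepsilon y')=0\pmod{\varepsilon^2}.$$
Thus $izy+xy'\in N^{i-1}_2=R_1N_1^{i-1}$. Induction on $i$ gives $R_1N^i_1\subseteq xR_1$. For $i=s$ this reads $R_2=xR_1$.

It follows that $N^1_1R_2=0$, so $N^1$ vanishes in degrees at least three. Since $N^1\supseteq R_s\neq0$, we get $s\le2$ and $N^1_1\ne0$. Therefore $\dim R_2<\dim R_1$.

Now let $R$ be as in the statement. The argument above applies to an artinian reduction and to all its quotients by linear forms. So the reduction vanishes in degree three and satisfies (H). By Lemma 5.1 and Corollary 3.6, $R\otimes_k\bar k$ is generalized Golod and absolutely Koszul. Both properties descend to $R$, the second by [CINR, Lemma 2.2]. ∎

## 6. Points and graphs

Let $k$ be algebraically closed. By [CINR, Proposition 5.1], at most $2c$ points in general linear position in $\mathbb P^c$ have an absolutely Koszul coordinate ring. We weaken general position to an incidence condition, which Polishchuk [Po] singled out in connection with the Koszul property:

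$$\text{every linear subspace of dimension }j\ge1\text{ contains at most }2j\text{ of the points.}\tag{P}$$

We need two results from linear algebra.

* (Kneser's theorem for codes [MZ].) Let $T_1,T_2\subseteq k^\Gamma$ be non-zero subspaces. If only the constants stabilize the product $T_1T_2$, then $\dim T_1T_2\ge\dim T_1+\dim T_2-1$.
* (Lovász [Lo].) Given non-zero subspaces $V_i$ of a vector space and a general hyperplane $H$, there is a partition of the indices into classes $D$ with $\dim\sum_i(V_i\cap H)=\sum_D(\dim\sum_{i\in D}V_i-1)$.

**Theorem 6.1.** *If a finite set $\Gamma\subseteq\mathbb P^c$ satisfies* (P), *then its coordinate ring is generalized Golod and absolutely Koszul. Conversely, if $\Gamma$ imposes independent conditions on quadrics and its coordinate ring is Koszul and generalized Golod, then* (P) *holds.*

*Proof.* We may assume that $\Gamma$ spans $\mathbb P(T)$. Let $h\in T^*$ be general, and represent the points by vectors $p$ with $h(p)=1$. For the artinian reduction $\bar R$ modulo $h$ one has $U=\ker h$, and $W$ consists of the tensors $\sum\omega_pp\otimes p$ that lie in $U\otimes U$.

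Assume (P) and fix $0\ne U'\subseteq U$. It suffices to prove $\dim\mathcal W<\dim U'$, where
$$\mathcal W=\{\omega\in k^\Gamma:\textstyle\sum\omega_pp\otimes p\in U'\otimes U'\}.$$
Indeed, $\bar R/\bar R_{\ge3}$ then satisfies (H). It is quadratic by Lemma 3.1, so $\bar R_3=0$ and Corollary 3.6 applies.

The space $\mathcal W$ is the annihilator of the product $U'^\perp\cdot T^*\subseteq k^\Gamma$. The stabilizer of this product consists of the functions that are constant on the blocks $B$ of some partition of $\Gamma$. Accordingly, $\mathcal W=\bigoplus\mathcal W_B$.

Let $\rho_B$ be the dimension of the span $\langle B\rangle$. Let $\delta_B$ be the codimension of $U'\cap\langle B\rangle$ in $U\cap\langle B\rangle$. The restrictions of $U'^\perp$ and $T^*$ to $B$ have dimensions $\delta_B+1$ and $\rho_B$. So Kneser's theorem gives
$$\dim\mathcal W_B\le|B|-\rho_B-\delta_B .$$
Blocks with one point contribute nothing, so we discard them. If no block remains, then $\mathcal W=0$ and we are done. Otherwise Lovász's theorem groups the remaining blocks into unions $D$ with
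$$\dim U'\ge\sum_D(\rho_D-1)-\sum_B\delta_B .$$
Since $\rho_D\le\sum_{B\subseteq D}\rho_B$, and $|D|\le2\rho_D-2$ by (P), we obtain
$$\dim\mathcal W-\dim U'\le\sum_D(|D|-2\rho_D+1)<0 .$$

For the converse, suppose that a $j$-plane contains at least $2j+1$ points. The linear relations among these points give a subspace of $W$ of dimension at least $j$, whose support has dimension at most $j$. So (H) fails, and Corollary 3.6 applies. ∎

The next result bears on the problem of classifying absolutely Koszul monomial algebras [CDR, Question 4.15].

**Corollary 6.2.** *Let $G$ be a connected graph with at least three vertices, viewed as a one-dimensional simplicial complex. Its Stanley–Reisner ring is Koszul and generalized Golod if and only if every subgraph with $v\ge3$ vertices has at most $2v-4$ edges. In that case the ring is absolutely Koszul. This holds in particular for triangle-free planar graphs.*

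*Proof.* The ring is Cohen–Macaulay of regularity at most two. Its quotient by the sum of the variables is the coordinate ring of the points $e_a-e_b$, one for each edge $ab$. These points impose independent conditions on quadrics.

A set of edges with $v$ vertices and $t$ connected components spans a vector space of dimension $v-t$. Applying this to each component shows that (P) is equivalent to the stated count. ∎

## References

[AL] M. Aubry, J.-M. Lemaire, *Zero divisors in enveloping algebras of graded Lie algebras*, J. Pure Appl. Algebra 38 (1985).

[AIS] L. Avramov, S. Iyengar, L. Şega, *Free resolutions over short local rings*, J. London Math. Soc. 78 (2008).

[AS] R. Ahangari Maleki, L. Şega, *The absolutely Koszul and Backelin–Roos properties for spaces of quadrics of small codimension*, J. Algebra 551 (2020).

[Av1] L. Avramov, *Golod homomorphisms*, Lecture Notes in Math. 1183, 1986.

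[Av2] L. Avramov, *Local rings over which all modules have rational Poincaré series*, J. Pure Appl. Algebra 91 (1994).

[Av3] L. Avramov, *Infinite free resolutions*, Progr. Math. 166, 1998.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay rings*, Cambridge University Press, 1998.

[CDR] A. Conca, E. De Negri, M. E. Rossi, *Koszul algebras and regularity*, arXiv:1211.4324.

[CINR] A. Conca, S. Iyengar, H. D. Nguyen, T. Römer, *Absolutely Koszul algebras and the Backelin–Roos property*, arXiv:1411.7938.

[Cn] P. M. Cohn, *On the embedding of rings in skew fields*, Proc. London Math. Soc. 11 (1961).

[FK] S. Fisher, K. Klinge, *Dimension drop in residual chains*, preprint.

[FR] M. Fortin, C. Reutenauer, *Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank*, Sém. Lothar. Combin. 52 (2004).

[FS] S. Fisher, P. Sánchez-Peralta, *On the top-dimensional $L^2$-Betti number of residually poly-$\mathbb Z$ groups*, arXiv:2601.18594.

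[HI] J. Herzog, S. Iyengar, *Koszul modules*, J. Pure Appl. Algebra 201 (2005).

[IQS] G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, *Non-commutative Edmonds' problem and matrix semi-invariants*, Comput. Complexity 26 (2017).

[JL] A. Jaikin-Zapirain, M. Linton, *On the coherence of one-relator groups and their group algebras*, Ann. of Math. 201 (2025).

[Lo] L. Lovász, *Flats in matroids and geometric graphs*, in Combinatorial Surveys, Academic Press, 1977.

[MZ] D. Mirandola, G. Zémor, *Critical pairs for the product Singleton bound*, IEEE Trans. Inform. Theory 61 (2015).

[Ng] H. D. Nguyen, *The absolutely Koszul property of Veronese subrings and Segre products*, arXiv:1704.01654.

[Po] A. Polishchuk, *Koszul configurations of points in projective spaces*, arXiv:math/0412441.

[Ro] J.-E. Roos, *Good and bad Koszul algebras and their Hochschild homology connection*, J. Pure Appl. Algebra 201 (2005).
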